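\documentclass[11pt, oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Power partitions in residue classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The size of $p^k(n)$, the number of partitions of $n$ into $k$-th powers, has been understood since the work of Hardy, Ramanujan and Wright, but very little is known about its residues. Ulas has asked whether it is equidistributed to every modulus. We prove that this holds for partitions into almost every set of $k$-th powers, with a square-root error term that is uniform in the modulus. We also prove equidistribution when only $(\log x)^{1+o(1)}$ of the powers up to $x$ are removed at random. For $k=1$, the conjectures of Newman and of Parkin and Shanks therefore become true once a very thin set of parts is forbidden. The same results hold for distinct parts, where the amount of randomness we require is best possible up to a triple logarithm. The questions for the full set of $k$-th powers remain open.
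\end{abstract}

\maketitle

\section{Introduction}
Fix an integer $k\ge1$, and let $S=\{1^k,2^k,3^k,\ldots\}$. For $A\subseteq S$, write $p_A(n)$ for the number of partitions of $n$ with all parts in $A$, and $q_A(n)$ for the number of those whose parts are distinct. Both have generating functions of the form
$$\Psi_A(z):=\sum_{n=0}^\infty f(n)z^n=\prod_{a\in A}\phi(z^a),$$
with $\phi(z)=(1-z)^{-1}$ when $f=p_A$, and $\phi(z)=1+z$ when $f=q_A$. Throughout, $f$ denotes either of these two functions.

The growth of $p^k(n):=p_S(n)$ was announced by Hardy and Ramanujan \cite{HR} in 1918 and established by Wright \cite{Wright} in 1934. Simpler asymptotic expansions were found by Vaughan \cite{VaughanSquares} for $k=2$ and by Gafni \cite{Gafni} for all $k\ge2$; see also \cite{TWL}. The arithmetic of $p^k(n)$ is much less well understood. For $k=1$, Newman \cite{Newman} conjectured that every residue class to every modulus occurs infinitely often, and Parkin and Shanks \cite{PS} conjectured that each parity has density $\frac12$. Using modular forms, Choi \cite{Choi} has recently proved the first conjecture for moduli coprime to $6$, and Wang \cite{Wang} has shown that each parity occurs $\gg x^{4/5}/\log x$ times up to $x$.

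For $k\ge2$ modular forms are not available. Berndt, Malik and Zaharescu \cite{BMZ} showed that both parities occur infinitely often. Ulas \cite[Section 3]{Ulas} conjectured the analogue of Newman's statement. He also asked whether $p^k(n)$ is equidistributed to every modulus, and whether it satisfies any congruence of Ramanujan's type.

Here we settle all of these questions for random sets of $k$-th powers, including sets that are extremely close to $S$. Let $\eps_a\in\{0,1\}$, for $a\in S$, be independent random variables with $\PP(\eps_a=1)=\rho_a$, and put
$$A:=\{a\in S:\eps_a=1\},\qquad \lambda_a:=a^{1/k}\min(\rho_a,1-\rho_a).$$
Roughly speaking, $\lambda_a$ is the number of powers between $a$ and $2a$ whose membership in $A$ is left to chance.

\begin{theorem}\label{main theorem}
Suppose that
\begin{equation}\label{hypothesis}
\frac{\lambda_a}{\log\log a}\rightarrow\infty\qquad(a\rightarrow\infty),
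\end{equation}
and fix any sequence of positive integers $n_1<n_2<\cdots$. Then, with probability $1$,
$$\lim_{N\rightarrow\infty}\frac1N\,\#\{i\le N: f(n_i+j)\equiv r_j\ (\mathrm{mod}\ m)\text{ for }0\le j<h\}=\frac1{m^h}$$
for all $m\ge2$, all $h\ge1$ and all integers $r_0,\ldots,r_{h-1}$.
\end{theorem}

The theorem can be applied to countably many sequences at once. So $f(n)$ is almost surely equidistributed to every modulus on every arithmetic progression, and in particular it has no congruences of Ramanujan's type. With $k=1$ and suitable $\rho_a$, the theorem also covers Cram\'er's model of the primes and the pseudo-powers of Erd\H{o}s and R\'enyi \cite{ER}. Taking $\rho_a$ close to $1$ gives the following.

\begin{corollary}\label{thin cor}
For each $k\ge1$ there is a set $B\subset S$, with $O(\log x\,(\log\log x)^2)$ elements up to $x$, such that $p_{S\setminus B}(n)$ is equidistributed to every modulus as $n$ runs through any arithmetic progression or through the primes. Moreover,
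$$\log p_{S\setminus B}(n)=\log p^k(n)+O\big((\log n)^3\big).$$
\end{corollary}

We stress that (\ref{hypothesis}) excludes $A=S$, and that we do not prove the conjectures for $p^k(n)$ itself.

When all subsets of $S$ are equally likely, we obtain an error term of essentially the size that independent residues would give.

\begin{theorem}\label{square root theorem}
Let $\rho_a=\frac12$ for all $a\in S$. There is a constant $\delta_k>0$ such that, with probability $1$,
$$\#\{1\le n\le x: n\equiv b\ (\mathrm{mod}\ d),\ f(n)\equiv r\ (\mathrm{mod}\ m)\}=\frac{x}{dm}+O_A\big(\sqrt{x\log x}\,\big)$$
uniformly for $x\ge2$, $d\ge1$, $1\le m\le x^{\delta_k}$ and $b,r\in\mathbb{Z}$.
\end{theorem}

Our last result shows that, for distinct parts, (\ref{hypothesis}) cannot be weakened by much.

\begin{theorem}\label{sharp theorem}
Suppose that
$$a^{1/k}\rho_a\le\frac{\log\log a}{12\log\log\log a}$$
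for all large $a\in S$. Then, with probability $1$, there are arbitrarily large $x$ such that $q_A(n)=0$ for all $x/4<n\le x$. In particular, $q_A(n)$ is not equidistributed to any modulus $m\ge2$.
\end{theorem}

The closest earlier result that we know is that of Cooper, Eichhorn and O'Bryant \cite[Theorem 3.1]{CEO}. They consider a power series over $\F_2$ whose non-constant coefficients are independent, with probabilities bounded away from $0$ and $1$. They show that almost surely half of the coefficients of its reciprocal are nonzero. In that setting each coefficient receives a new random bit. The same happens for $k=1$ and $\rho_a=\frac12$, since adding the part $n$ increases $p_A(n)$ by $1$; this fact underlies the constructions of Nicolas, Ruzsa and S\'ark\"ozy \cite{NRS}. In our setting the first $x$ values of $f$ depend on at most $x^{1/k}$ bits, and in Corollary \ref{thin cor} on the positions of about $\log x$ parts.

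The proofs rest on an estimate for the mean of $e(L/m)$, where $L$ is a linear form in the values of $f$ and $e(\alpha)=e^{2\pi i\alpha}$. The large parts enter $L$ linearly, with coefficients that are polynomials in the remaining $\eps_a$. We use the asymptotic formula in Waring's problem to find many such polynomials whose leading monomials have no variable in common. The next lemma then shows that many of them are nonzero. It is a form of the footprint bound \cite{GH}, which is applied to disjoint leading monomials in the same way in \cite[Section 4.2.1]{ABPSS}. For a finite set $M$ of positive integers, write $\eps^M=\prod_{a\in M}\eps_a$ and $\Sigma M=\sum_{a\in M}a$.

\begin{lemma}\label{footprint lemma}
Let $V$ be a finite set of positive integers, and let $M_1,\ldots,M_\nu$ be disjoint subsets of $V$ of size $s$. Let $Q_1,\ldots,Q_\nu$ be linear combinations, over a field, of the monomials $\eps^M$ with $M\subseteq V$. Suppose that $\eps^{M_i}$ occurs in $Q_i$, and that every other monomial $\eps^M$ occurring in $Q_i$ has $\Sigma M<\Sigma M_i$. Choose $\eps\in\{0,1\}^V$ uniformly, and let $R$ be the number of $i$ with $Q_i(\eps)\ne0$. Then
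$$\E(1-\tau)^R\le(1-2^{-s}\tau)^\nu\qquad(0\le\tau<1).$$
\end{lemma}
\noindent{\bf Proof}~ Let $I\subseteq\{1,\ldots,\nu\}$, and let $\Omega\subseteq\{0,1\}^V$ be the set of common zeros of the $Q_i$ with $i\in I$. The monomials $\eps^M$ span the space of functions on $\Omega$. Suppose that $M\supseteq M_i$ for some $i\in I$. On $\Omega$, the relation $\eps^{M\setminus M_i}Q_i=0$, together with $\eps_a^2=\eps_a$, expresses $\eps^M$ in terms of monomials $\eps^{M'}$ with $\Sigma M'<\Sigma M$. By induction, the space is spanned by those $\eps^M$ for which $M$ contains no $M_i$ with $i\in I$. Counting these gives
$$|\Omega|\le2^{|V|}(1-2^{-s})^{|I|}.$$
Now expand $(1-\tau)^R=\prod_i(1-\tau+\tau\mathbf{1}_{Q_i=0})$ and apply this bound to each term. \hfill$\square$

\section{Auxiliary Lemmas}

This section contains four preparatory results. Lemma \ref{waring lemma} records what we need from the circle method, and Lemma \ref{sampling lemma} reduces general probabilities $\rho_a$ to fair coins in random positions. Lemma \ref{growth lemma} produces many nonzero coefficients of small index, and Lemma \ref{matching lemma} turns these into the disjoint monomials required by Lemma \ref{footprint lemma}.

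From now on we set
$$\sigma:=2^k+1,\qquad s:=2\sigma^2,\qquad\eta:=\frac1{100s}.$$
Unless otherwise indicated, implied constants and the meaning of ``large'' depend only on $k$. We will often use the bounded differences inequality \cite{McD}. If $F$ is a function of $T$ independent random variables, and changing any one of them changes $F$ by at most $1$, then
\begin{equation}\label{bounded differences}
\PP(F\le\E F-v)\le\exp(-2v^2/T)\qquad(v\ge0).
\end{equation}

\begin{lemma}\label{waring lemma}
Fix $0<\alpha<\beta$ and a compact interval $\mathcal I\subset(s\alpha,s\beta)$; all constants in this lemma may depend on these. Let $x$ be large, and let $a_1,a_2,\ldots$ be independent and uniform on $W=S\cap(\alpha x,\beta x]$.
\begin{enumerate}
\item[(i)] If $j\ge\sigma$, then $\PP(a_1+\cdots+a_j=t)\ll1/x$ for all integers $t$.
\item[(ii)] If $t$ is an integer with $t/x\in\mathcal I$, then $\PP(a_1+\cdots+a_s=t)\gg1/x$.
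\item[(iii)] Let $X$ be the sum of $a_1$ and an independent integer-valued random variable, and let $X'$ be an independent copy of $X$. Then, for every finite $Z\subset\mathbb{Z}$,
$$\E\,|(Z+X)\cap(Z+X')|\ll|Z|\left(\frac{|Z|}x\right)^{1/\sigma}.$$
\end{enumerate}
\end{lemma}
\noindent{\bf Proof}~ We have $|W|\asymp x^{1/k}$. Parts (i) and (ii) are elementary for $k=1$, so in proving them we assume that $k\ge2$. With more than $2^k$ summands, the Hardy-Littlewood formula in Waring's problem holds, and its singular series satisfies $1\ll\mathfrak S(t)\ll1$; see \cite[Chapter 2]{VaughanBook}. Thus $t\ge1$ has $O(t^{\sigma/k-1})$ representations as a sum of $\sigma$ elements of $S$. This gives (i) for $j=\sigma$. For larger $j$ we condition on the extra summands.

Since $s>(k-1)2^k$, the formula also holds with the variables confined to a box \cite[Theorem 1]{Birch}. That is, uniformly in $t$, the number of representations of $t$ as a sum of $s$ elements of $W$ is
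$$\big(\mathfrak S(t)J(t/x)+o(1)\big)x^{s/k-1}.$$
Here $J$ is the density of $y_1^k+\cdots+y_s^k$ under Lebesgue measure on $(\alpha^{1/k},\beta^{1/k}]^s$. It is continuous and positive on $(s\alpha,s\beta)$, and (ii) follows.

For (iii), put $g(\theta)=\sum_{t\in Z}e(t\theta)$ and $\mu(\theta)=\E\,e(a_1\theta)$. By Parseval's identity and (i), we have $\int_0^1|\mu|^{2\sigma}\ll1/x$. By orthogonality and H\"older's inequality, the expectation in (iii) equals
\begin{align*}
\int_0^1|g(\theta)|^2|\E\,e(X\theta)|^2\,d\theta
&\le\int_0^1|g|^2|\mu|^2\le\left(\int_0^1|g|^2\right)^{1-1/\sigma}\left(\int_0^1|g|^2|\mu|^{2\sigma}\right)^{1/\sigma}\\
&\ll|Z|^{1-1/\sigma}\left(\frac{|Z|^2}x\right)^{1/\sigma},
\end{align*}
as required. \hfill$\square$
\medskip

Let $T$ be a positive integer. We call a finite nonempty set $W\subset S$ \emph{$T$-random} if $\min(\rho_a,1-\rho_a)\ge T/|W|$ for all $a\in W$.

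\begin{lemma}\label{sampling lemma}
Suppose that $W$ is $T$-random. Then the variables $(\eps_a)_{a\in W}$ can be constructed together with independent uniform samples $a_1,\ldots,a_T\in W$ and an event $\mathcal G$, so that the following hold.
\begin{enumerate}
\item[(i)] The event $\mathcal G$ is independent of the samples, and $\PP(\mathcal G)\ge1-e^{-T/4}$.
\item[(ii)] Conditionally on $\mathcal G$ and the samples, the $\eps_a$ with $a\in\{a_1,\ldots,a_T\}$ are uniform on $\{0,1\}$, independent of each other and of all the remaining $\eps_a$.
\end{enumerate}
\end{lemma}
\noindent{\bf Proof}~ Take independent uniform $a_1,a_2,\ldots\in W$ and an independent Poisson variable $P$ of mean $2T$. Mark the elements $a_1,\ldots,a_P$. The elements of $W$ are then marked independently, each with probability
$$\varpi=1-e^{-2T/|W|}\le2\min(\rho_a,1-\rho_a).$$
Given these choices, choose the $\eps_a$ independently, with mean $\frac12$ if $a$ is marked and with mean $(\rho_a-\varpi/2)/(1-\varpi)\in[0,1]$ otherwise. They have the required joint distribution. Let $\mathcal G$ be the event $P\ge T$. Then (ii) holds, and $\PP(P<T)\le2^T\E\,2^{-P}=(2/e)^T\le e^{-T/4}$. \hfill$\square$
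\medskip

Let $\ell$ be a prime, and let $\xi\in\F_\ell[z]$ satisfy $\xi(0)\ne0$. Write $[z^t]$ for the coefficient of $z^t$, and define
\begin{equation}\label{u defn}
u(t):=[z^t]\,\xi(z)\Psi_A(z)\in\F_\ell,\qquad Z(y):=\{0\le t\le y:u(t)\ne0\}.
\end{equation}
The set $Z(y)$ contains $0$, and it depends only on the $\eps_a$ with $a\le y$. The next estimate is uniform in $\ell$ and $\xi$.

\begin{lemma}\label{growth lemma}
Let $y$ and $T$ be large, and suppose that $W=S\cap(2y,3y]$ is $T$-random. Then, with probability at least $1-3e^{-T/16}$,
$$|Z(4y)|\ge\min\big(64|Z(y)|,\ T^{-4\sigma}y\big).$$
\end{lemma}
\noindent{\bf Proof}~ Condition on all $\eps_a$ with $a\notin W$. This fixes $Z_1=Z(y)$ and $Z_2=Z(2y)$. We may assume that
\begin{equation}\label{Z2 small}
|Z_2|<\min\big(64|Z_1|,\ T^{-4\sigma}y\big),
\end{equation}
since otherwise there is nothing to prove. Let $v(t)=[z^t]\,\xi\Psi_{A\setminus W}$, so that $v(t)=u(t)$ for $t\le2y$. Every element of $W$ exceeds $2y$, and hence
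\begin{equation}\label{linear range}
u(t)=v(t)+\sum_{a\in W}\eps_av(t-a)\qquad(t\le4y).
\end{equation}
In this range, $v(t-a)\ne0$ precisely when $t\in Z_2+a$.

Take the samples $a_1,\ldots,a_T$ of Lemma \ref{sampling lemma}. Call a pair of distinct indices $i,j$ \emph{bad} if
$$|(Z_2+a_i)\cap(Z_2+a_j)|>\frac{|Z_1|}{2T}.$$
In particular, the pair is bad if $a_i=a_j$. By Lemma \ref{waring lemma}(iii), (\ref{Z2 small}) and Markov's inequality, a given pair is bad with probability $O(T^{-3})$. So the expected number of bad pairs is at most $1$.

Choose a largest set $I$ of indices containing no bad pair, in a way that depends only on the samples. Then $\E|I|\ge T-1$, and changing one sample changes $|I|$ by at most $1$. By (\ref{bounded differences}), we have $|I|\ge T/2$ with probability at least $1-e^{-T/4}$. Suppose that this holds and that $\mathcal G$ occurs. Condition on the samples, and on every $\eps_a$ other than the $\eps_{a_i}$ with $i\in I$.

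For $i\in I$, let $P_i$ be the set of elements of $Z_1+a_i$ that lie in no $Z_2+a_j$ with $j\in I\setminus\{i\}$. These sets are disjoint subsets of $[0,4y]$, and $|P_i|\ge|Z_1|/2$. By (\ref{linear range}), for $t\in P_i$ the value $u(t)$ depends on $\eps_{a_i}$ alone, and it is different for the two values of $\eps_{a_i}$. So one of these two values makes $u$ nonzero on at least half of $P_i$. The $\eps_{a_i}$ are independent fair coins. By (\ref{bounded differences}), with probability at least $1-e^{-T/16}$, at least $T/8$ of them take this value. In that case
$$|Z(4y)|\ge\frac T8\cdot\frac{|Z_1|}4\ge64|Z_1|.$$
Adding the three probabilities of failure gives the result. \hfill$\square$
\medskip

For a large integer $n$, define
\begin{equation}\label{windows}
W_0:=S\cap\left(\Big(\frac78-\eta\Big)n,\ \frac{7n}8\right],\qquad
W_1:=S\cap\left(\Big(1-\frac1{4s}\Big)\frac n{8s},\ \Big(1+\frac1{4s}\Big)\frac n{8s}\right].
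\end{equation}
Let $Z\subseteq[0,\eta n]$ be a set of integers, and let $b_1,\ldots,b_T\in W_0$ and $a_1,\ldots,a_T\in W_1$. A \emph{candidate} is a pair $(i,I)$ with $1\le i\le T$, $I\subseteq\{1,\ldots,T\}$ and $|I|=s$. It \emph{uses} the $s+1$ samples $b_i$ and $a_h$ $(h\in I)$, and it is an \emph{edge} if
$$n-b_i-\sum_{h\in I}a_h\in Z.$$
We say that edges $(i_1,I_1),\ldots,(i_\nu,I_\nu)$ form an \emph{induced matching} if they use $\nu(s+1)$ distinct integers, and if every edge $(i_j,I)$ with $I\subseteq I_1\cup\cdots\cup I_\nu$ has $I=I_j$.

\begin{lemma}\label{matching lemma}
There are constants $\kappa,\gamma\in(0,1)$, depending only on $k$, with the following property. Let $T$ be large, let $n\ge T^{2s}$, and suppose that $|Z|=\lceil\kappa nT^{-s}\rceil$. Choose the samples $b_i\in W_0$ and $a_h\in W_1$ independently and uniformly. Then, with probability at least $1-e^{-\gamma^2T}$, there is an induced matching with at least $\gamma T$ edges.
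\end{lemma}
\noindent{\bf Proof}~ We will choose $\kappa$ below; the implied constants do not depend on it. Put $\omega=|Z|/n$, so that $\kappa T^{-s}\le\omega\le2\kappa T^{-s}$ for large $T$. If $b\in W_0$ and $t\in Z$, then
\begin{equation}\label{target}
\left|n-b-t-\frac n8\right|\le\eta n.
\end{equation}
Since $\eta<1/(32s)$, parts (i) and (ii) of Lemma \ref{waring lemma} show that each candidate is an edge with probability $\asymp\omega$. So the expected number of edges is at least $C_1\kappa T$, for some constant $C_1>0$.

Say that two different candidates $(i,I)$ and $(i',I')$ \emph{meet} if $i=i'$ or $I\cap I'\ne\emptyset$. Let $j=|I'\setminus I|$, and let $d$ be the number of samples used by the second and not by the first. Then $1\le d\le\min(s,j+1)$, and there are $O(T^{s+1+d})$ such pairs for each $d$. We estimate the expected number of these pairs in which both candidates are edges.

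Suppose first that $j\ge\sigma$. Condition on all samples except the $a_h$ with $h\in I'\setminus I$. This decides whether the first candidate is an edge, and by Lemma \ref{waring lemma}(i) the second is then an edge with probability $O(\omega)$. These pairs therefore contribute
$$\ll T^{2s+1}\omega^2\ll\kappa^2T.$$

Now suppose that $j<\sigma$. Let $U$ be the sum of the shared samples, and let $X$ and $X'$ be the sums of the other samples used by the two candidates. These three variables are independent, and $X$ and $X'$ have the same distribution. Both candidates are edges precisely when
$$n-U\in(Z+X)\cap(Z+X').$$
Since $|I\cap I'|=s-j\ge\sigma$, the variable $U$ takes each value with probability $O(1/n)$. By Lemma \ref{waring lemma}(iii), the event above has probability $O(\omega^{1+1/\sigma})$. As $d\le\sigma$ and $s/\sigma=2\sigma$, these pairs contribute
$$\ll T^{s+1+\sigma}\,T^{-s-2\sigma}\ll1.$$

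Call an edge \emph{isolated} if it meets no other edge. We have shown that the expected number of isolated edges is at least $C_1\kappa T-C_2\kappa^2T-C_2$, for some constant $C_2$. Fix $\kappa<\min(1,C_1/(2C_2))$. There are never more than $T$ isolated edges. They form an induced matching unless two samples are equal, and this has probability $O(T^2n^{-1/k})=O(1/T)$. Hence the largest size $\nu$ of an induced matching satisfies $\E\nu\ge2\gamma T$, for a suitable $\gamma\in(0,1)$ and all large $T$.

To finish we use a device of Bollob\'as \cite{Bollobas}. A subfamily of an induced matching is an induced matching, and this property depends only on the samples that the subfamily uses. So changing one sample changes $\nu$ by at most $1$. Applying (\ref{bounded differences}) to the $2T$ samples gives $\PP(\nu<\gamma T)\le e^{-\gamma^2T}$. \hfill$\square$

\section{Proof of Theorem \ref{main theorem}}

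We begin with the exponential sum estimate on which Theorems \ref{main theorem} and \ref{square root theorem} both depend.

\begin{lemma}\label{exponential sum lemma}
There is a constant $c$, depending only on $k$ and with $0<c\le1/(2s)$, for which the following holds. Let $x\ge3$, $m\ge2$ and $1\le\lambda\le x^c$, and suppose that $\lambda_a\ge\lambda$ for all $a\in S\cap[\sqrt x,2x]$. Let $w_t$, for $0\le t\le3x/2$, be integers. Suppose that there are a prime $\ell\mid m$ and an index $t\ge x$ with $\ell\nmid w_t$. Then
$$\E\,e\bigg(\frac1m\sum_{0\le t\le3x/2}w_tf(t)\bigg)\ll(\log x)\exp\left(-\frac{c\lambda}{m^2}\right).$$
\end{lemma}
\noindent{\bf Proof}~ The bound is trivial if $\lambda$ is bounded, so we assume that $\lambda$, and hence $x$, is large. Let $K=\lfloor3x/2\rfloor$, and let $n$ be the largest index with $\ell\nmid w_n$. Then $x\le n\le K\le3n/2$. Put
$$C(z)=\sum_{t=0}^Kw_tz^{K-t},\qquad L=\sum_{t=0}^Kw_tf(t)=[z^K]\,C(z)\Psi_A(z).$$
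Modulo $\ell$ we have $C(z)=z^{K-n}\xi(z)$, where $\xi\in\F_\ell[z]$ and $\xi(0)\ne0$. We use the notation (\ref{u defn}) for this $\xi$.

Let $T=\lfloor c_1\lambda\rfloor$, where $0<c_1<1$. Then $T^{2s}\le n$. Each set $W$ used below lies in $[\sqrt x,2x]$, and satisfies $|W|\gg a^{1/k}$ for all $a\in W$. So all of these sets are $T$-random, provided that $c_1$ is small enough in terms of $k$.

We first show that $Z(\eta n)$ is large. Put $y_i=4^{i-H}\eta n$ for $0\le i\le H$, where $H$ is chosen so that $\sqrt n\le y_0<4\sqrt n$. Apply Lemma \ref{growth lemma} with $y=y_0,\ldots,y_{H-1}$. Outside an event of probability $O(e^{-T/16}\log x)$, induction on $i$ gives
$$|Z(y_i)|\ge\min\big(64^i,\ \tfrac14T^{-4\sigma}y_i\big)\qquad(0\le i\le H).$$
Now $64^H\ge(\eta\sqrt n/4)^3\ge n$ and $s>4\sigma$. Therefore
\begin{equation}\label{Z large}
|Z(\eta n)|\ge\tfrac14\eta nT^{-4\sigma}\ge\lceil\kappa nT^{-s}\rceil.
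\end{equation}

Let $W_0$ and $W_1$ be as in (\ref{windows}), and condition on all $\eps_a$ with $a\notin W_0\cup W_1$. Every element of $W_0\cup W_1$ exceeds $\eta n$, so this fixes $u(t)$ for $t\le\eta n$. Suppose that (\ref{Z large}) holds, and let $Z$ consist of the $\lceil\kappa nT^{-s}\rceil$ \emph{smallest} elements of $Z(\eta n)$.

Apply Lemma \ref{sampling lemma} to $W_0$ and, independently, to $W_1$. By Lemma \ref{matching lemma}, outside an event of probability at most $2e^{-T/4}+e^{-\gamma^2T}$, both events $\mathcal G$ occur and the samples contain an induced matching of size $\nu\ge\gamma T$. Condition on such an outcome of the samples and the events $\mathcal G$, and fix the matching. After relabelling, it consists of distinct $b_1,\ldots,b_\nu\in W_0$ and disjoint sets $M_1,\ldots,M_\nu\subset W_1$ of size $s$, with
$$t_i:=n-b_i-\Sigma M_i\in Z.$$
Put $V=M_1\cup\cdots\cup M_\nu$ and $V_0=\{b_1,\ldots,b_\nu\}$, and condition also on all $\eps_a$ with $a\notin V\cup V_0$. The remaining $\eps_a$ are independent fair coins.

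We claim that the polynomials $Q_i=u(n-b_i)$ satisfy the hypotheses of Lemma \ref{footprint lemma}. Let $G=\xi\Psi_{A\setminus(V\cup V_0)}$, which is now a fixed series. Since $n-b_i$ is smaller than every element of $V_0$, we have
$$Q_i=[z^{n-b_i}]\,G(z)\prod_{a\in V}\big(1+\eps_a(\phi(z^a)-1)\big).$$
Let $M\subseteq V$ and $t=n-b_i-\Sigma M$. The coefficient of $\eps^M$ in $Q_i$ is
$$[z^t]\,G(z)\prod_{a\in M}\frac{\phi(z^a)-1}{z^a}.$$
This vanishes if $t<0$. It equals $u(t)$ if $0\le t\le\eta n$, because all elements of $V\cup V_0$ exceed $\eta n$. In particular, $\eps^{M_i}$ has the coefficient $u(t_i)\ne0$.

Suppose that $\eps^M$ occurs in $Q_i$ and that $\Sigma M\ge\Sigma M_i$. Then $0\le t\le t_i$ and $u(t)\ne0$. As $Z$ is an initial segment of $Z(\eta n)$, it follows that $t\in Z$. By (\ref{target}) we then have $|\Sigma M-n/8|\le\eta n$. On the other hand, a sum of more than $s$ or fewer than $s$ elements of $W_1$ differs from $n/8$ by at least $n/(16s)>\eta n$. So $|M|=s$, and $b_i$ and $M$ form an edge. Since the matching is induced, $M=M_i$. This proves the claim.

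We now return to $L$. Each $b_i$ exceeds $3n/4\ge K/2$, and so
$$L=L_0+\sum_{i=1}^\nu\eps_{b_i}L_i,$$
where $L_0=[z^K]\,C\Psi_{A\setminus V_0}$ and $L_i=[z^{K-b_i}]\,C\Psi_{A\setminus V_0}$ for $i\ge1$. These integers do not depend on $\eps_{b_1},\ldots,\eps_{b_\nu}$, and $L_i$ reduces to $Q_i$ modulo $\ell$. If $Q_i\ne0$, then $m\nmid L_i$, and hence
$$\left|\frac{1+e(L_i/m)}2\right|\le\cos\frac\pi m\le1-\frac2{m^2}.$$
We average first over the $\eps_{b_i}$, and then over $(\eps_a)_{a\in V}$ by means of Lemma \ref{footprint lemma} with $\tau=2/m^2$. This shows that the conditional mean of $e(L/m)$ has absolute value at most
$$\left(1-\frac{2^{1-s}}{m^2}\right)^{\nu}\le\exp\left(-\frac{2^{1-s}\gamma T}{m^2}\right).$$
Adding the probabilities of the excluded events, and taking $c$ small enough, we obtain the lemma. \hfill$\square$
\medskip

We can now prove Theorem \ref{main theorem}. Fix $m$ and $h$, and fix integers $v_0,\ldots,v_{h-1}$ that are not all divisible by $m$. Implied constants may now depend on these and on the $\rho_a$. Put
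$$X_i=e\bigg(\frac1m\sum_{j=0}^{h-1}v_jf(n_i+j)\bigg),\qquad Y_N=\frac1N\sum_{i\le N}X_i.$$
There are only countably many such choices. By orthogonality of characters, it therefore suffices to show that $Y_N\rightarrow0$ almost surely. After cancelling a common factor, we may assume that $m\ge2$ and $(m,v_0,\ldots,v_{h-1})=1$. Choose a prime $\ell\mid m$, and let $j_0$ be the largest index with $\ell\nmid v_{j_0}$.

If $i'<i$, then $X_i\overline{X_{i'}}=e\big(\frac1m\sum_tw_tf(t)\big)$, where $w_t=0$ for $t\ge n_i+h$ and
$$w_{n_i+j_0}\equiv v_{j_0}\not\equiv0\pmod\ell.$$
When $i$ is large, (\ref{hypothesis}) allows us to apply Lemma \ref{exponential sum lemma} with $x=n_i$ and $\lambda=3c^{-1}m^2\log\log x$. This gives
$$\E\,X_i\overline{X_{i'}}\ll(\log n_i)^{-2}\le(\log i)^{-2},$$
and summing over $i$ and $i'$ we find that $\E|Y_N|^2\ll(\log N)^{-2}$.

For each rational $\delta>0$, this bound is summable over $N=\lfloor(1+\delta)^j\rfloor$. So, almost surely, $Y_N\rightarrow0$ along each of these sequences. Since $|X_i|=1$, it follows that $\limsup|Y_N|\le\delta$ for every rational $\delta>0$. This establishes Theorem \ref{main theorem}.

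To deduce Corollary \ref{thin cor}, take $\rho_a=1$ for $a\le a_0$ and $\rho_a=1-a^{-1/k}(\log\log a)^2$ for $a>a_0$, where $a_0$ is large. Then (\ref{hypothesis}) holds, and we apply Theorem \ref{main theorem} to the primes and to every arithmetic progression. Let $B=S\setminus A$, with counting function $B(x)$. By the strong law for independent events, almost surely
$$B(x)\sim\E B(x)\ll\log x\,(\log\log x)^2.$$
Finally, $p_A$ is non-decreasing because $1\in A$. Hence
$$p_A(n)\le p^k(n)=\sum_{j=0}^np_B(j)p_A(n-j)\le(n+1)^{B(n)}p_A(n),$$
and the last assertion of the corollary follows on taking logarithms.

\section{Proof of Theorem \ref{square root theorem}}

Let $c$ be as in Lemma \ref{exponential sum lemma}, and let $y$ be large. Let $P$ be an arithmetic progression contained in $[y,3y/2]$, let $2\le m\le y^{c/3}$, and let $0\le r<m$. Put
$$D=\sum_{n\in P}\left(\mathbf{1}_{f(n)\equiv r\,(\mathrm{mod}\ m)}-\frac1m\right)=\frac1m\sum_{n\in P}\sum_{j=1}^{m-1}e\left(\frac{j(f(n)-r)}m\right).$$
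Define $D_0$ in the same way, with the $f(n)$ replaced by independent uniform residues modulo $m$. We compare the moments of $D$ and $D_0$ of order $2h$, where $h=\lceil10\log y\rceil$.

On expanding, $D^{2h}$ becomes a linear combination of terms $e\big(\frac1m\sum_{t\in P}w_tf(t)\big)$. The absolute values of the coefficients sum to at most $y^{2h}$. Terms in which $m$ divides every $w_t$ contribute equally to $\E D^{2h}$ and $\E D_0^{2h}$. Every other term contributes nothing to $\E D_0^{2h}$, and in such a term we cancel the common factor of $m$ and the $w_t$. Since
$$\lambda_a=\tfrac12a^{1/k}\ge y^c\qquad(a\ge\sqrt y),$$
Lemma \ref{exponential sum lemma} then applies with $x=y$ and $\lambda=y^c$. Therefore
$$\E D^{2h}-\E D_0^{2h}\ll y^{2h}(\log y)\exp(-cy^{c/3})=o(1).$$

By (\ref{bounded differences}) we have $\PP(|D_0|\ge v)\le2\exp(-2v^2/y)$, and so $\E D_0^{2h}\le2\,h!\,(y/2)^h\le(hy)^h$. Markov's inequality now gives
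$$\PP\big(|D|>e\sqrt{hy}\,\big)\le2e^{-2h}\le2y^{-20}.$$
There are $O(y^5)$ choices of $P$, $m$ and $r$. Let $y$ run through the powers of $3/2$. By the Borel-Cantelli lemma, almost surely
\begin{equation}\label{block bound}
D\ll_A\sqrt{y\log y}
\end{equation}
for all of these $y$ and all such $P$, $m$ and $r$.

Take $\delta_k=c/6$. The case $m=1$ is trivial, so let $2\le m\le x^{\delta_k}$. Let $y_0$ be the least power of $3/2$ with $y_0\ge\sqrt x$. The integers $n<y_0$ contribute an error $O(\sqrt x)$. We divide the remaining $n\le x$ with $n\equiv b\pmod d$ among the intervals $[y,3y/2)$, where $y\ge y_0$ is a power of $3/2$. In each interval $m\le y^{c/3}$, so (\ref{block bound}) applies. The resulting errors sum to $O_A(\sqrt{x\log x})$, and Theorem \ref{square root theorem} follows.

\section{Proof of Theorem \ref{sharp theorem}}

It is enough to show that, almost surely, there are arbitrarily large $x$ for which the elements of $A$ up to $x$ have sum at most $x/4$. For large $i$, set
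$$x_i=\exp(i^2),\qquad\lambda=\frac{\log\log x_i}{12\log\log\log x_i},\qquad y=\frac{x_i}{\lambda^2}.$$
Then $y>x_{i-1}$, and $\rho_a\le\lambda a^{-1/k}$ for all $a\le x_i$. Consequently
\begin{equation}\label{mean sum}
\E\sum_{\substack{a\in A\\a\le v}}a\le\lambda\sum_{j^k\le v}j^{k-1}\le\lambda v\qquad(v\le x_i),
\end{equation}
and
$$\sum_{\substack{a\in S\\y<a\le x_i}}\rho_a\le3\lambda\log\lambda\le\frac14\log\log x_i=\frac12\log i.$$
Since $1-\rho\ge e^{-2\rho}$ for $0\le\rho\le\frac12$, the set $A$ has no element in $(y,x_i]$ with probability at least $1/i$. Independently of this, by (\ref{mean sum}) and Markov's inequality, the elements of $A$ in $(x_{i-1},y]$ have sum at most $x_i/8$ with probability at least $\frac12$.

Let $\mathcal E_i$ be the event that the elements of $A$ in $(x_{i-1},x_i]$ have sum at most $x_i/8$. These events are independent, and $\PP(\mathcal E_i)\ge1/(2i)$ for large $i$. So almost surely infinitely many of them occur.

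By (\ref{mean sum}) again, the elements of $A$ up to $x_{i-1}$ have sum greater than $x_i/8$ with probability at most $8\lambda e^{1-2i}$. This is summable in $i$, so almost surely it happens only finitely often. Thus, for infinitely many $i$, the elements of $A$ up to $x_i$ have sum at most $x_i/4$. This completes the proof of Theorem \ref{sharp theorem}.

\end{document}
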